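# Noncommutative surfaces embed into their Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the universal sheaf embeds the derived category of any noncommutative rational surface into the derived category of its Hilbert scheme of $n\ge2$ points. This settles a conjecture of Orlov. For a noncommutative surface birationally ruled over a curve of genus $g$, we obtain an embedding into an Albanese fiber of the Hilbert scheme of $n\ge g+2$ points.

## 1. Introduction

### 1.1. Noncommutative surfaces

Let $X_0$ be a smooth complex projective surface, birationally ruled over a curve of genus $g$, with an anticanonical curve $Q$. The category $\operatorname{coh}X_0$ has noncommutative deformations. They are the noncommutative planes [ATV], the noncommutative ruled surfaces [V2], and their iterated blowups [V1]. A uniform theory is due to Rains [R1, R2].

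In this paper a *surface* $X$ is one of these deformations, and $X$ is *rational* if $g=0$. We make no genericity assumptions. The curve $Q$ may be singular or nonreduced, the points blown up may be infinitely near, and $X$ may be finite over its center.

The *Hilbert scheme* $\operatorname{Hilb}^nX$ is the moduli space of torsion free sheaves on $X$ with the numerical invariants of an ideal of colength $n$, see [NS, R2]. It is an ordinary smooth projective variety of dimension $2n+g$. It deforms $\operatorname{Pic}^0(X_0)\times X_0^{[n]}$, which is just $X_0^{[n]}$ in the rational case.

### 1.2. Orlov's conjecture

Deformations of $X_0^{[n]}$ were studied by Fantechi [F] and Hitchin [H], who found that Poisson structures on $X_0$ contribute to them. Li [L] related these deformations to noncommutative del Pezzo surfaces.

For a commutative surface with $p_g=q=0$, Krug and Sosna [KS] proved that the universal ideal gives a fully faithful functor $\mathbf D(X_0)\to\mathbf D(X_0^{[n]})$ for $n\ge2$. Orlov's conjecture, as discussed in [BR], is that noncommutative deformations of the surface likewise embed into commutative deformations of its Hilbert scheme. Note that a surface with $p_g=q=0$ and a nonzero Poisson structure is rational.

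Orlov [O] constructed such an embedding for noncommutative planes and $n=2$. Belmans and Raedschelders [BR] did so for generic noncommutative quadrics and $n=2$. Both proofs use an explicit model of the Hilbert square. The first order theory at a commutative surface is developed in [BFR]. Semicontinuity extends the result of [KS] to a sufficiently general deformation, but gives no information about a prescribed one.

### 1.3. The main Theorem

Let $\mathcal E$ be a universal sheaf over $\operatorname{Hilb}^nX$, and put
$$\Phi(A)=\operatorname{RHom}_X(A,\mathcal E)^\vee,\qquad A\in\mathbf D(X).$$
For commutative $X$ this is the functor of [KS], conjugated by duality. We prove the conjecture in the following form.

**Theorem 1.3.1.** *For any noncommutative rational surface $X$ and any $n\ge2$, the functor $\Phi:\mathbf D(X)\to\mathbf D(\operatorname{Hilb}^nX)$ is fully faithful.*

The bound cannot be lowered: for commutative $X$ and $n=1$ one has $\Phi(\mathcal O_X)=0$. The theorem is the case $g=0$ of the next result.

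**Theorem 1.3.2.** *Let $X$ be a surface of genus $g$ and let $n\ge g+2$. Let $M_b$ be the fiber of the Albanese morphism of $\operatorname{Hilb}^nX$ over a regular value $b$. Then $M_b$ is a rationally connected variety of dimension $2n-g$, and the functor*
$$\mathbf D(X)\to\mathbf D(M_b),\qquad A\mapsto\Phi(A)|_{M_b},$$
*is fully faithful.*

As a consequence, Hitchin's description of first order deformations extends to every noncommutative rational surface.

**Corollary 1.3.3.** *For $X$ rational, $n\ge2$ and $i\geq0$, one has $H^i(\operatorname{Hilb}^nX,T)\cong\operatorname{HH}^{i+1}(X)$.*

The proof does not use the McKay correspondence, on which [KS] is based. We check that the unit of adjunction is an isomorphism on enough objects. For points of the commutative curve $Q$ this is done with nested Hilbert schemes. These points need not detect all objects, since $X$ may carry sheaves disjoint from $Q$. We therefore treat exceptional curves as well, by a wall-crossing argument. This suffices, because a fiber of a ruling splits into two exceptional curves after one blowup.

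**Remark 1.3.4.** Both geometric constructions are known on commutative surfaces. The use of nested Hilbert schemes goes back to Ellingsrud–Strømme [ES] and Ellingsrud–Göttsche–Lehn [EGL]; for derived categories see Neguţ [N]. The chain of Grassmannians in Section 3.2 is a noncommutative version of the one found by Nakajima and Yoshioka [NY]. Koseki [K] used their chain to compare derived categories of Hilbert schemes.

### 1.4. Organization of the paper

Section 2 lists the properties of noncommutative surfaces that we need, and states some lemmas on adjunctions and degeneracy loci. In Section 3 we study modifications of sheaves at a point, compare the Hilbert schemes of a surface and of its blowup, and prove the results above. The proofs of Lemma 2.2.1 and of the lemmas on degeneracy loci are in the Appendix.

**Notation.** We work over $\mathbb C$ and write $\mathbf D(X)$ for the bounded derived category of coherent sheaves. All functors are derived, and $\operatorname{Fib}(u)=\operatorname{Cone}(u)[-1]$. Evident pullbacks are omitted.

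## 2. Sheaves on noncommutative surfaces and their moduli

### 2.1. Ruled surfaces and blowups

The statements (F1)–(F6) below are all that we use about noncommutative surfaces. For (F1)–(F5) see [R1, §§4, 6–8]; the basic results on blowups are in [V1].

**(F1)** The category $\mathbf D(X)$ has a smooth and proper dg enhancement. Its Serre functor is $\theta[2]$, where $\theta$ is an autoequivalence of $\operatorname{coh}X$. There is an additive rank function, invariant under $\theta$ and nonnegative on sheaves.

A sheaf is *torsion free* if it has no nonzero subsheaf of rank $0$.

**(F2)** Each closed point $p$ of the anticanonical curve $Q$ of $X$ gives a simple sheaf $\mathcal O_p$ of rank $0$. These *point sheaves* are permuted by $\theta$, and $\chi(\mathcal O_p,A)=\chi(A,\mathcal O_p)=\operatorname{rk}A$.

We denote their common numerical class by $\mathrm{pt}$.

**(F3)** If $X$ is ruled, there are smooth projective curves $C_0,C_1$ of genus $g$ and fully faithful functors $\rho_d^*:\mathbf D(C_d)\to\mathbf D(X)$, $d=0,1$, whose images form a semiorthogonal decomposition.

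The right adjoints are denoted by $\rho_{d*}$. On an iterated blowup of $X$ we use the same symbols for their compositions with pushforward to $X$.

**(F4)** Let $\pi:\tilde X\to X$ be the blowup of a point of $Q$. The functor $\pi^*$ is fully faithful and preserves rank. There is an exceptional sheaf $P_0=\mathcal O_e(-1)$ of rank $0$ with
$$\mathbf D(\tilde X)=\langle P_0,\pi^*\mathbf D(X)\rangle .$$
Put $P_k=\theta^kP_0$. Then $\pi_*P_{-1}$ is a point sheaf, and there are exact sequences
$$0\to P_{k+1}\to P_k\to\mathcal O_{y_k}\to0\tag{2.1.1}$$
in which $\mathcal O_{y_k}$ is a point sheaf. For a sheaf $J$, the complex $\pi_*J$ lies in degrees $0,1$, and $\pi_*\theta^{-k}J$ is a sheaf for $k\gg0$.

We call the $P_k$ the *exceptional sheaves* of $\pi$.

**(F5)** A blowup of a plane in one point is a ruled surface of genus $0$. If $X$ is ruled and $x\in C_d$ is a closed point, there is an elementary transformation
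$$X\xleftarrow{\ \pi\ }\tilde X\xrightarrow{\ \pi'\ }X'$$
in the fiber over $x$. Here $X'$ is ruled, both maps are blowups of a point, and $\pi^*\rho_d^*\mathcal O_x$ is an extension of two sheaves, each exceptional for $\pi$ or for $\pi'$.

### 2.2. Moduli spaces

A *family* over a quasiprojective scheme $S$ is an object $E$ of $\operatorname{Perf}(S)\otimes\mathbf D(X)$. It is a family of torsion free sheaves if its fibers at closed points are such sheaves. For $A\in\mathbf D(X)$ we write
$$E_A=\operatorname{RHom}_X(A,E)\in\operatorname{Perf}(S).$$

For a numerical class $v$ of rank one, define $n(v)$ by $\chi(v,v)=1-g-2n(v)$. This number is preserved by $\theta$ and $\pi^*$, and $n(v+\mathrm{pt})=n(v)-1$.

**(F6)** Torsion free sheaves of class $v$ exist exactly when $n(v)\ge0$. They satisfy $\operatorname{End}=\mathbb C$ and $\operatorname{Ext}^2(E,E)=0$. Their families, up to twisting by line bundles on the base, are represented by a smooth integral projective scheme $M(v)$ of dimension $2n(v)+g$. Every surface belongs to a connected family containing a commutative surface, and the schemes $M(v)$ form a smooth projective family over the same base.

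See [R2, §17.3, in particular Theorem 17.28] and [R1, §§10–11], and [NS] for planes. Twisting by a line bundle identifies $M(v)$ with the Hilbert scheme of $n(v)$ points on a possibly different surface. A universal family exists because the line bundle $\det E_{\mathcal O_p}$ has weight one under scalars.

By (F3) and (F4), the numerically trivial classes in $K_0(X)$ form the connected group $\operatorname{Pic}^0(C_0)\times\operatorname{Pic}^0(C_1)$; on a plane there are none except $0$. So, for $A$ of class $\mathrm{pt}$, the line bundle $\det E_A$ is independent of $A$ up to algebraic equivalence. We call a family $E$ of rank one *normalized* if this bundle is algebraically trivial. This can be arranged by a twist, and it is preserved by $\theta$. Universal families $\mathcal E$ are always taken normalized.

**Lemma 2.2.1.** *Let $n(v)\ge g$ and let $a:M(v)\to B$ be the Albanese morphism. Then $\dim B=2g$, $a_*\mathcal O=\mathcal O_B$, and the fibers over regular values are rationally connected. If $g>0$, one can identify $a$ with the map*
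$$E\mapsto(\det\rho_{0*}E,\ \det\rho_{1*}E)$$
*to a component of $\operatorname{Pic}(C_0)\times\operatorname{Pic}(C_1)$.*

### 2.3. The unit of adjunction

By a *base* we mean an integral projective scheme $S$, a morphism $a:S\to B$ to an abelian variety with $a_*\mathcal O_S=\mathcal O_B$, and a closed point $b\in B$. Put
$$\Gamma(S,F)=\operatorname{R\Gamma}(S,F\otimes a^*\mathcal O_b).$$
Thus $\Gamma(S,\mathcal O)=\mathbb C$. For rational surfaces, $B$ is always a point and $\Gamma$ is ordinary cohomology.

The map $a$ has connected fibers and induces an isomorphism on $H^1(\mathcal O)$. Hence it is the Albanese morphism if $S$ is smooth. It also follows that every algebraically trivial line bundle on $S$ comes from $B$. Twisting by such a bundle does not change $\Gamma$, and we omit these twists from the notation.

**Definition 2.3.1.** For a normalized family $E$ over a base $S$, put
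$$N_E=\Gamma(S,E),\qquad T_E(A)=\Gamma(S,E_A^\vee\otimes E).$$
These are objects of $\mathbf D(X)$. Coevaluation gives a morphism $\eta_A:A\to T_E(A)$. The object $A$ is *good for $E$* if $\eta_A$ is an isomorphism.

Good objects form a triangulated subcategory, the kernel of the dg functor $\operatorname{Cone}(\eta)$. If $a$ is smooth over $b$, then $\eta$ is the unit of adjunction for the functor $A\mapsto E_A^\vee|_{a^{-1}(b)}$. This functor is therefore fully faithful if and only if all objects are good.

If $q:S'\to S$ is a morphism of integral projective schemes with $q_*\mathcal O=\mathcal O$, then $S'$ is a base. By the projection formula, pullback along $q$ does not change $N_E$, $T_E$ or $\eta$.

**Lemma 2.3.2.** (1) *If $\operatorname{End}(A)=\mathbb C$ and $T_E(A)\cong A$, then $A$ is good for $E$.*

(2) *Let $E\to F\to H$ be an exact triangle of families with $E,F$ normalized. Suppose that*
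$$\Gamma(S,E_A^\vee\otimes H)=0=\Gamma(S,H_A^\vee\otimes F).$$
*Then $A$ is good for $E$ if and only if it is good for $F$.*

*Proof.* (1) The space $\operatorname{Hom}(A,T_EA)=H^0\Gamma(S,E_A^\vee\otimes E_A)$ is a one-dimensional algebra with unit $\eta_A$. So $\eta_A$ is nonzero, hence invertible.

(2) By assumption the natural maps
$$T_E(A)\to\Gamma(S,E_A^\vee\otimes F)\leftarrow T_F(A)$$
are isomorphisms. Their compositions with the two units agree, since both are induced by $E_A\to F_A$. ∎

For $n(v)\ge g$, Lemma 2.2.1 makes $M(v)$ a base for each choice of $b$. We write $N(v)$ and $T_v$ for $N_{\mathcal E}$ and $T_{\mathcal E}$, and say *$v$-good* for good. Assertions about them are meant for every $b$. Clearly $N(\theta v)=\theta N(v)$, and $\theta A$ is $\theta v$-good if and only if $A$ is $v$-good.

### 2.4. Degeneracy loci

Let $S$ be a Cohen–Macaulay scheme of finite type and pure dimension. Let $s:\mathcal A\to\mathcal B$ be a map of vector bundles of ranks $m$ and $m+r$, with $r\ge0$. Write $\mathcal F=[\mathcal A\to\mathcal B]$ for the corresponding complex in degrees $-1,0$, and put
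$$S_j=\{x\in S\mid\dim\ker s_x=j\}.$$
We call $s$ *nondegenerate* if $\operatorname{codim}S_j\ge j(j+r)$ for all $j$.

Let $\operatorname{Gr}^-_k(\mathcal F)$ be the $S$-scheme of rank $k$ subbundles $\mathcal V\subset\mathcal A$ with $s(\mathcal V)=0$. Let $\operatorname{Gr}^+_k(\mathcal F)$ be the $S$-scheme of rank $k$ quotient bundles $\mathcal Q=\mathcal B/\mathcal U$ with $s(\mathcal A)\subset\mathcal U$.

**Lemma 2.4.1.** *Let $s$ be nondegenerate. Then $\operatorname{Gr}^+_r(\mathcal F)$ is Cohen–Macaulay. Its projection $q$ to $S$ is an isomorphism over $S_0$, the preimage of $S_0$ is dense, and $q_*\mathcal O=\mathcal O$. If $r\ge1$, then $q_*[\mathcal A\to\mathcal U]=0$. If $r=1$, then $q_*\mathcal Q^{-1}=(\det\mathcal F)^{-1}$.*

In the next two lemmas $S$ is smooth, $r=1$, and $s$ is nondegenerate.

**Lemma 2.4.2.** *Let $k\ge0$, and let $q^-,q^+$ be the projections of*
$$W=\operatorname{Gr}^-_k(\mathcal F)\times_S\operatorname{Gr}^+_{k+1}(\mathcal F)$$
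*to its factors. If the first factor is integral, then so are $W$ and the second factor, and both projections are birational. One has $q^\pm_*\mathcal O=\mathcal O$. The complex $\mathcal C=[\mathcal A/\mathcal V\to\mathcal U]$ on $W$ satisfies*
$$q^-_*\mathcal C=0\quad\text{for }k\ge0,\qquad q^+_*\mathcal C^\vee=0\quad\text{for }k\ge1.$$

**Lemma 2.4.3.** *Let $t:\operatorname{Gr}^-_1(\mathcal F)\to S$ be the projection and $\delta=\det\mathcal F$. There are exact triangles*
$$\mathcal F\otimes\delta^{-1}\to\mathcal O\to t_*\mathcal O,\qquad \delta^{-1}\to\mathcal F^\vee\to t_*\mathcal V^{-1}[-1],$$
*where $\mathcal O\to t_*\mathcal O$ is the natural map.*

## 3. Modifications at a point and blowups

### 3.1. Modifications at a point

Fix a point sheaf $\mathcal O_p$. On each $M(v)$ put
$$\mathcal F_v=\operatorname{RHom}_X(\mathcal O_p,\mathcal E)[2]\cong\operatorname{RHom}_X(\theta^{-1}\mathcal E,\mathcal O_p)^\vee .$$
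For torsion free $E$, the groups $\operatorname{Ext}^i(\mathcal O_p,E)$ vanish unless $i=1,2$. So $\mathcal F_v$ is a two-term complex of vector bundles as in Section 2.4, with $r=1$.

Let $G_k(v)$ be the functor that assigns to $S$ the exact triangles
$$I'\to I\xrightarrow{\ \phi\ }V\otimes\mathcal O_p\xrightarrow{\ \psi\ }I'[1],\tag{3.1.1}$$
up to isomorphism and twisting by line bundles. Here $V$ is a vector bundle of rank $k$ on $S$, and $I',I$ are families of torsion free sheaves of classes $v$ and $v+k\,\mathrm{pt}$. Since $\chi(\mathrm{pt},\mathrm{pt})=0$, the family $I$ is normalized if and only if $I'$ is.

**Lemma 3.1.2.** *The families $I'$ and $\theta I$ give isomorphisms*
$$\operatorname{Gr}^-_k(\mathcal F_v)\cong G_k(v)\cong\operatorname{Gr}^+_k(\mathcal F_{\theta(v+k\,\mathrm{pt})}),$$
*under which $V$ corresponds to $\mathcal V$ and to $\mathcal Q$. The complex $\mathcal F_v$ is nondegenerate.*

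*Proof.* The triangle is determined up to isomorphism by either of $\phi,\psi$.

Given $I'$, a map $\psi$ is the same as a map $V\to\operatorname{RHom}_X(\mathcal O_p,I')[1]$. Each fiber $I_s$ is then an extension of $V_s\otimes\mathcal O_p$ by $I'_s$. A rank zero subsheaf of $I_s$ embeds into $V_s\otimes\mathcal O_p$, and $\mathcal O_p$ is simple. So $I_s$ is torsion free exactly when $V_s\to\operatorname{Ext}^1(\mathcal O_p,I'_s)$ is injective. This gives the first isomorphism.

Given $I$, a map $\phi$ is the same as a map $\operatorname{RHom}_X(I,\mathcal O_p)^\vee\to V$. The fiber $I'_s$ is a sheaf, necessarily torsion free, exactly when $\phi_s$ is surjective. This means that $V_s^\vee\to\operatorname{Hom}(I_s,\mathcal O_p)$ is injective, and we get the second isomorphism.

We prove nondegeneracy by induction on $n=n(v)$, the spaces with $n<0$ being empty. For $j\ge1$, the stratum $M(v)_j$ lies in the image of $G_j(v)$. Put $v'=\theta(v+j\,\mathrm{pt})$, so that $n(v')=n-j$. The fiber of $G_j(v)$ over a point of $M(v')_i$ is the Grassmannian of $j$-dimensional quotients of $\mathbb C^{i+1}$. It is empty unless $i+1\ge j$. In that case the preimage of $M(v')_i$ has dimension at most
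$$2(n-j)+g-i(i+1)+j(i+1-j)=2n+g-j(j+1)-i(i+1-j).$$
Hence $\operatorname{codim}M(v)_j\ge j(j+1)$. ∎

The determinants of $\rho_{d*}I'$ and $\rho_{d*}I$ differ by a constant element of $\operatorname{Pic}(C_d)$. So, if $n(v)-k\ge g$, Lemma 2.2.1 identifies the Albanese varieties of the two moduli spaces in Lemma 3.1.2 compatibly with the maps from $G_k(v)$. We always use this identification.

**Proposition 3.1.3.** *Let $n(v)\ge g+1$ and $v'=\theta(v+\mathrm{pt})$.*

(1) *One has $\operatorname{RHom}(\mathcal O_p,N(v))=0$.*

(2) *If $N(v)=N(v')=0$, then $\mathcal O_p$ is $v$-good.*

*Proof.* Let $Z=G_1(v)$, with projections $t:Z\to M(v)$ and $q:Z\to M(v')$. The determinants of $\mathcal F_v$ and $\mathcal F_{v'}$ are algebraically trivial by normalization. Lemma 2.4.1 therefore gives
$$q_*\mathcal O=\mathcal O,\qquad q_*V^{-1}=\mathcal O.$$

(1) The map $\Gamma(M(v),\mathcal O)\to\Gamma(Z,\mathcal O)$ is a unital map $\mathbb C\to\mathbb C$, hence an isomorphism. By the first triangle of Lemma 2.4.3,
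$$\operatorname{RHom}(\mathcal O_p,N(v))=\Gamma(M(v),\mathcal F_v)[-2]=0.$$

(2) Tensor the second triangle of Lemma 2.4.3 with $\mathcal E$ and apply $\Gamma$. Since $N(v)=0$, we get
$$T_v(\mathcal O_p)=\Gamma(M(v),\mathcal F_v^\vee\otimes\mathcal E)[2]\cong\Gamma(Z,V^{-1}\otimes I')[1].$$
Now tensor (3.1.1) with $V^{-1}$. The projection formula for $q$ gives $\Gamma(Z,V^{-1}\otimes I)=\theta^{-1}N(v')=0$. Hence
$$T_v(\mathcal O_p)\cong\Gamma(Z,\mathcal O)\otimes\mathcal O_p=\mathcal O_p,$$
and Lemma 2.3.2(1) applies. ∎

### 3.2. The Hilbert scheme of a blowup

Let $\pi:\tilde X\to X$ be a blowup. In Sections 3.2 and 3.3 we apply the above constructions to the point sheaf $\mathcal O_p=\pi_*P_{-1}$.

By Serre duality, $\pi^*$ has the left adjoint $\theta^{-1}\pi_*\theta$, and $\pi_*$ has the right adjoint $\pi^!=\theta\pi^*\theta^{-1}$. There is also a second decomposition
$$\mathbf D(\tilde X)=\langle\pi^*\mathbf D(X),P_{-1}\rangle .$$
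Thus any family $J$ on $\tilde X$ gives exact triangles
$$J\to\pi^*I\to V\otimes P_{-1},\qquad \pi_*J\to I\to V\otimes\mathcal O_p,\tag{3.2.1}$$
where $I=\theta^{-1}\pi_*\theta J$ and $V=\operatorname{RHom}(P_{-1},J)[1]$. The second triangle is the pushforward of the first.

For a class $w$ of rank one, (2.1.1) gives $\chi(P_{-1},\theta^{-j}w)=\chi(P_{-1},w)-j$. Choosing $j$ to make this zero and using (3.2.1), we see that *every rank one class on $\tilde X$ has the form $\theta^j\pi^*v$.*

Conversely, we associate a family $J$ on $\tilde X$ to a triangle (3.1.1). Since $\operatorname{RHom}(P_{-1},P_0)=\mathbb C[-2]$, the decomposition in (F4) gives a triangle
$$P_0[1]\xrightarrow{\ \iota\ }\pi^*\mathcal O_p\xrightarrow{\ \epsilon\ }P_{-1},$$
where $\epsilon$ is the counit. Define
$$J=\operatorname{Fib}\bigl(\pi^*I\xrightarrow{\epsilon\circ\pi^*\phi}V\otimes P_{-1}\bigr)\cong\operatorname{Cone}\bigl(V\otimes P_0\xrightarrow{(\pi^*\psi\circ\iota)[-1]}\pi^*I'\bigr).\tag{3.2.2}$$
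The two expressions agree by the octahedral axiom. We have $\pi_*J=I'$, so $J$ is normalized if $I'$ is.

Now fix $v$ with $n(v)\ge g$, and put
$$w=\pi^*v,\qquad v_k=\pi_*\theta^{-k}w,\qquad G_k=G_k(v_k)\qquad(k\ge0).$$
Taking classes in (3.2.1) gives $\theta(v_{k+1}+(k+1)\,\mathrm{pt})=v_k$. By Lemma 3.1.2, over the same variety $M(v_k)$ we have
$$G_k=\operatorname{Gr}^-_k(\mathcal F_{v_k}),\qquad G_{k+1}=\operatorname{Gr}^+_{k+1}(\mathcal F_{v_k}).$$
Let $W_k$ be their fiber product. We obtain a chain
$$M(v)=G_0\leftarrow W_0\to G_1\leftarrow W_1\to G_2\leftarrow\cdots$$
By Lemma 2.4.2 and induction, all its terms are integral of dimension $2n(v)+g$, and all are bases over the Albanese variety of $M(v)$.

Let $J_k$ be the family (3.2.2) attached to the universal triangle on $G_k$, and put $F_k=\theta^kJ_k$. In particular $F_0=\pi^*\mathcal E$.

**Lemma 3.2.3.** *On $W_k$ there is an exact triangle*
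$$F_k\to F_{k+1}\to\mathcal C\otimes P_k,$$
*where $\mathcal C$ is the complex of Lemma 2.4.2, placed in degrees $-1,0$. On $G_1$ there is an exact triangle*
$$F_1\to\pi^!\mathcal E\to\mathcal Q\otimes P_0,$$
*where $\mathcal E$ is pulled back from $M(v)$.*

*Proof.* Let $E$ be the universal family on $M(v_k)$. Since $\pi_*\pi^!E=E$, the decomposition in (F4) gives a triangle
$$\pi^*E\to\pi^!E\xrightarrow{\ u\ }\mathcal F\otimes P_0\xrightarrow{\ \partial\ }\pi^*E[1]$$
for a perfect complex $\mathcal F$ on $M(v_k)$.

We have $\operatorname{RHom}(P_0,\pi^!E)=\operatorname{RHom}(P_{-1},\pi^*E)=0$. So $\partial$ and $\iota$ induce isomorphisms
$$\mathcal F\cong\operatorname{RHom}(P_0,\pi^*E)[1]\cong\operatorname{RHom}(\mathcal O_p,E)[2].$$
Likewise $\operatorname{RHom}(\pi^*E,P_0)=0$, so $u$ and $\epsilon$ induce isomorphisms
$$\mathcal F\cong\operatorname{RHom}(\pi^!E,P_0)^\vee\cong\operatorname{RHom}(\theta^{-1}E,\mathcal O_p)^\vee .$$
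We use these to write $G_k=\operatorname{Gr}^-_k(\mathcal F)$ and $G_{k+1}=\operatorname{Gr}^+_{k+1}(\mathcal F)$, with $\mathcal F=[\mathcal A\to\mathcal B]$.

By the second expression in (3.2.2), $J_k$ is the cone of the composition $\mathcal V\otimes P_0\to\mathcal F[-1]\otimes P_0\to\pi^*E$. The octahedral axiom turns this into
$$J_k=\operatorname{Fib}\bigl(\pi^!E\xrightarrow{u}\mathcal F\otimes P_0\to[\mathcal A/\mathcal V\to\mathcal B]\otimes P_0\bigr).$$
By the first expression in (3.2.2),
$$\theta J_{k+1}=\operatorname{Fib}\bigl(\pi^!E\xrightarrow{u}\mathcal F\otimes P_0\to\mathcal Q\otimes P_0\bigr).$$
For $k=0$ this is the second triangle of the lemma.

On $W_k$ the map $\mathcal F\to\mathcal Q$ factors through a map $[\mathcal A/\mathcal V\to\mathcal B]\to\mathcal Q$ with fiber $\mathcal C$. The octahedral axiom gives a triangle $J_k\to\theta J_{k+1}\to\mathcal C\otimes P_0$, and we apply $\theta^k$. ∎

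**Proposition 3.2.4.** *For $k\gg0$ there is an isomorphism $M(w)\cong G_k$ under which $F_k$ is a universal family.*

*Proof.* Let $\tilde{\mathcal E}$ be the universal family on $M(w)$. We first show that, for $k\gg0$, all fibers of $\pi_*\theta^{-k}\tilde{\mathcal E}$ are sheaves.

For $s\in M(w)$ put $R_k(s)=\mathcal H^1(\pi_*\theta^{-k}\tilde{\mathcal E}_s)$. The second triangle in (3.2.1) and Serre duality give an exact sequence
$$R_k(s)\to\theta^{-1}R_{k-1}(s)\to\operatorname{Hom}(\tilde{\mathcal E}_s,P_k)^\vee\otimes\mathcal O_p\to0.$$
The sets $U_k=\{s\mid\operatorname{Hom}(\tilde{\mathcal E}_s,P_k)=0\}$ are open, and they increase by (2.1.1). They cover $M(w)$, since for each $s$ we have $R_k(s)=0$ for large $k$ by (F4). So $U_{k_0}=M(w)$ for some $k_0$. For $k\ge k_0$ the first arrow above is surjective. Descending induction now gives $R_k(s)=0$ for all $s$ and all $k\ge k_0$.

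Next, $\mathcal H^0(\pi_*J)$ is torsion free for any torsion free sheaf $J$. To see this, let $R$ be a sheaf of rank $0$ on $X$. Since $\pi_*$ has amplitude $[0,1]$, adjunction and the formula for $\pi^!$ show that $\pi^*R$ lies in degrees $-1,0$. Put $K=\mathcal H^{-1}(\pi^*R)$. From $\pi_*\pi^*R=R$ we get $\mathcal H^0(\pi_*K)=0$, so $\operatorname{rk}K=\operatorname{rk}\pi_*K\le0$. Hence $K$ and $\mathcal H^0(\pi^*R)$ have rank $0$, and
$$\operatorname{Hom}(R,\pi_*J)=\operatorname{Hom}(\mathcal H^0(\pi^*R),J)=0.$$

Take $k>k_0$ and $J=\theta^{-k}\tilde{\mathcal E}$ in (3.2.1). Then $\pi_*J$ and $I$ are families of torsion free sheaves. The complex $V_s\otimes\mathcal O_p$ lies in degrees $-1,0$. Its cohomology in degree $-1$ is a rank zero subsheaf of $\pi_*J_s$, so it vanishes. Thus $V$ is a vector bundle, of rank $-\chi(P_{-1},\theta^{-k}w)=k$.

The second triangle in (3.2.1) therefore defines a morphism $f:M(w)\to G_k$. By adjunction, the map $\pi^*I\to V\otimes P_{-1}$ in (3.2.1) is the one in (3.2.2). So $f^*F_k\cong\tilde{\mathcal E}$ up to a line bundle, and $f$ is a monomorphism. Being proper, it is a closed embedding. Both schemes are integral of the same dimension, hence $f$ is an isomorphism. ∎

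### 3.3. Wall-crossing

**Proposition 3.3.1.** *Let $n(v)\ge g$ and $w=\pi^*v$.*

(1) *One has $N(w)\cong\pi^*N(v)$.*

(2) *An object $A\in\mathbf D(X)$ is $v$-good if and only if $\pi^*A$ is $w$-good.*

(3) *If $N(v)=0$, then $P_0$ is $w$-good.*

*Proof.* We use the first triangle of Lemma 3.2.3, and put $H=\mathcal C\otimes P_k$.

(1) Since $q^-_*\mathcal C=0$, we have $\Gamma(W_k,H)=0$. Hence $N_{F_k}\cong N_{F_{k+1}}$ for all $k\ge0$. This object is $\pi^*N(v)$ for $k=0$, and it is $N(w)$ for $k\gg0$ by Proposition 3.2.4.

(2) Let $\tilde A\in\mathbf D(\tilde X)$. The family $F_k$ is pulled back along $q^-$, so
$$\Gamma(W_k,(F_k)_{\tilde A}^\vee\otimes H)=0.$$
The other complex in Lemma 2.3.2(2) is
$$\Gamma(W_k,H_{\tilde A}^\vee\otimes F_{k+1})=\operatorname{RHom}(\tilde A,P_k)^\vee\otimes\Gamma(G_{k+1},q^+_*\mathcal C^\vee\otimes F_{k+1}).$$
It vanishes for $k\ge1$ by Lemma 2.4.2. Hence $\tilde A$ is $w$-good if and only if it is good for $F_1$.

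For $k=0$ and $\tilde A=\pi^*A$ this complex vanishes too, because $\operatorname{RHom}(\pi^*A,P_0)=0$. So $\pi^*A$ is $w$-good if and only if it is good for $F_0=\pi^*\mathcal E$. As $\pi^*$ is fully faithful, this says that $A$ is $v$-good.

(3) It suffices to show that $P_0$ is good for $F_1$. The second triangle of Lemma 3.2.3 gives $(F_1)_{P_0}=\mathcal Q[-1]$. Tensoring that triangle with $\mathcal Q^{-1}$ and applying $\Gamma$, we obtain an exact triangle
$$\Gamma(G_1,\mathcal Q^{-1}\otimes\pi^!\mathcal E)\to P_0\to T_{F_1}(P_0).$$
By Lemma 2.4.1 the first term is $\pi^!N(v)=0$. Now apply Lemma 2.3.2(1). ∎

### 3.4. Proof of the main Theorem

We use the following consequence of (F3). If $X$ is ruled and $\operatorname{RHom}(\rho_d^*\mathcal O_x,A)=0$ for $d=0,1$ and all closed points $x\in C_d$, then both $\rho_{d*}A$ vanish, and so $A=0$.

**Proposition 3.4.1.** *On any surface, $N(v)=0$ whenever $n(v)\ge g+1$.*

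*Proof.* First let $\pi:\tilde X\to X$ be a blowup, and let $w$ be any rank one class on $\tilde X$ with $n(w)\ge g+1$. We claim that $\operatorname{RHom}(P_k,N(w))=0$ for all $k$. Write $w=\theta^j\pi^*v$. By Proposition 3.3.1(1) we have $N(w)=\theta^j\pi^*N(v)$, which proves the claim for $k=j-1$. The other values of $k$ follow from (2.1.1) and Proposition 3.1.3(1).

Now let $X$ be ruled and $x\in C_d$. Choose the elementary transformation in (F5), and apply the claim to both $\pi$ and $\pi'$, with $w=\pi^*v$. We get
$$\operatorname{RHom}(\rho_d^*\mathcal O_x,N(v))=\operatorname{RHom}(\pi^*\rho_d^*\mathcal O_x,N(w))=0.$$
Hence $N(v)=0$.

By Proposition 3.3.1(1), the statement holds for a surface if and only if it holds for a blowup of it. This covers iterated blowups of ruled surfaces and, by (F5), planes. ∎

*Proof of Theorems 1.3.1 and 1.3.2.* The assertions on the geometry of $M_b$ are contained in Lemma 2.2.1. It remains to show that, on any surface, all objects are $v$-good when $n(v)\ge g+2$. All classes below satisfy this inequality.

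Point sheaves are good by Propositions 3.1.3(2) and 3.4.1.

Let $w=\theta^j\pi^*v$ be a class on a blowup. By Propositions 3.3.1(3) and 3.4.1, the sheaf $P_j$ is $w$-good. By (2.1.1), so are all exceptional sheaves of $\pi$.

Let $X$ be ruled and $x\in C_d$. Apply the previous paragraph to both blowups in (F5). It shows that $\pi^*\rho_d^*\mathcal O_x$ is $\pi^*v$-good. By Proposition 3.3.1(2), $\rho_d^*\mathcal O_x$ is $v$-good.

Thus the dg functor $\operatorname{Cone}(\eta)$ kills all the objects $\rho_d^*\mathcal O_x$. It has a right adjoint, because $\mathbf D(X)$ is smooth and proper. The image of this adjoint is right orthogonal to all $\rho_d^*\mathcal O_x$, hence zero. So $\operatorname{Cone}(\eta)=0$, and the theorem holds for ruled surfaces.

The category of a blowup is generated by $P_0$ and $\pi^*\mathbf D(X)$. By Proposition 3.3.1(2), the statement therefore holds for a surface if and only if it holds for a blowup of it. As before, this covers all surfaces. ∎

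*Proof of Corollary 1.3.3.* We argue as in the commutative case [BFR]. Put $M=\operatorname{Hilb}^nX$ and let $\Psi$ be the right adjoint of $\Phi$. Computing Ext groups of dg functors, and using Theorem 1.3.1, we get
$$\operatorname{HH}^\bullet(X)=\operatorname{Ext}^\bullet(\mathrm{id},\Psi\Phi)=\operatorname{Ext}^\bullet(\Phi,\Phi)=H^\bullet(M,\operatorname{RHom}_X(\mathcal E,\mathcal E)).$$
By (F6), the last complex has cohomology sheaves $\mathcal O_M$ in degree $0$ and $T_M$ in degree $1$. Since $H^{>0}(M,\mathcal O)=0$ by Lemma 2.2.1, the result follows. ∎

## 4. Appendix

Here we prove the lemmas left without proof in Section 2.

### 4.1. The Albanese morphism

*Proof of Lemma 2.2.1.* Put $n=n(v)$. Let $a:M(v)\to B$ be the determinant map in the statement, or the map to a point if $g=0$. We claim that $a$ is surjective and that its fibers over regular values are rationally connected.

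Suppose first that $X$ is commutative. If $g=0$, then $M(v)=X^{[n]}$ is rational. If $g>0$, let $\rho:X\to C$ be the ruling. Then $M(v)=\operatorname{Pic}^0(C)\times X^{[n]}$, and up to a translation
$$a(\xi,Z)=\bigl(\xi^{r_0}(-\rho_*Z),\ \xi^{r_1}(-\rho_*Z)\bigr),\qquad r_d=\operatorname{rk}\rho_{d*}v.$$
The integers $r_0,r_1$ differ by one. So $a$ is equivalent to the product of the identity of $\operatorname{Pic}^0(C)$ with the composition
$$X^{[n]}\to S^nC\to\operatorname{Pic}^n(C).$$
The first map is birationally a vector bundle. Since $n\ge g$, the second is surjective with general fiber $\mathbb P^{n-g}$. This proves the claim in the commutative case.

By (F6), it remains to show that the claim is preserved in a family of surfaces over a smooth connected curve. The determinant maps form a morphism $\mathcal M\to\mathscr B$ of smooth projective families. Surjectivity on a fiber means that pullback is nonzero on the top cohomology of the target, so it is preserved.

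By generic smoothness, the open subset of $\mathscr B$ over which the morphism is smooth then meets every fiber of $\mathscr B$. This subset is connected. Rational connectedness is constant in a smooth projective family [KMM], so the claim follows.

A surjection of smooth projective varieties whose general fiber $F$ has $H^\bullet(F,\mathcal O)=\mathbb C$ satisfies $a_*\mathcal O=\mathcal O$, by [Ko, Theorem 7.1]. As noted in Section 2.3, $a$ is then the Albanese morphism. ∎

### 4.2. Degeneracy loci

*Proof of Lemma 2.4.1.* We may assume $r,m\ge1$. The scheme $Y=\operatorname{Gr}^+_r(\mathcal F)$ is the zero locus of a section of $\mathcal A^\vee\otimes\mathcal Q$ on the Grassmann bundle of rank $r$ quotients of $\mathcal B$. So its components have dimension at least $\dim S$. Over $S_j$ the fibers have dimension $rj$, hence
$$\dim q^{-1}(S_j)\le\dim S-j^2 .$$
It follows that the section is regular, $Y$ is Cohen–Macaulay, and $q^{-1}(S_0)$ is dense. Over $S_0$ the cokernel of $s$ is locally free of rank $r$, so $q$ is an isomorphism there.

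The Koszul resolution of $\mathcal O_Y$ has terms
$$\Lambda^i(\mathcal A\otimes\mathcal Q^\vee)=\bigoplus_{|\lambda|=i}S^{\lambda'}\mathcal A\otimes S^\lambda\mathcal Q^\vee,$$
where $\lambda$ has at most $r$ parts and $\lambda_1\le m$. We apply Bott's theorem [W, §4.1]: a homogeneous bundle has zero pushforward if its weight, increased by $(m+r-1,\dots,1,0)$, has a repeated entry.

For $S^\lambda\mathcal Q^\vee$ the shifted weight is
$$(\dots,\ m+1-\lambda_2,\ m-\lambda_1\mid m-1,\dots,0).$$
It has a repeated entry unless $\lambda=\emptyset$. Hence $q_*\mathcal O=\mathcal O$.

For $S^\lambda\mathcal Q^\vee\otimes\mathcal U$ the entries after the bar are $m,m-2,\dots,0$. Absence of repetitions forces $\lambda_1=1$, and then $\lambda_2=0$. For $\lambda=(1)$ we get the relative cotangent bundle, whose pushforward is $\mathcal O[-1]$. Thus $q_*\mathcal U$ is a vector bundle of rank $m$ in degree $0$. The natural map $\mathcal A\to q_*\mathcal U$ is an isomorphism over $S_0$, whose complement has codimension at least $r+1\ge2$. Its determinant therefore vanishes nowhere, and $q_*[\mathcal A\to\mathcal U]=0$.

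If $r=1$, then $\mathcal Q^{-1}|_Y$ is resolved by the bundles $\Lambda^i\mathcal A\otimes\mathcal Q^{-i-1}$, $0\le i\le m$, on a $\mathbb P^m$-bundle. Only $i=m$ contributes to the pushforward. It gives $\det\mathcal A\otimes(\det\mathcal B)^{-1}$ in degree $0$. ∎

*Proof of Lemma 2.4.2.* Put $Y^-=\operatorname{Gr}^-_k(\mathcal F)$ and $Y^+=\operatorname{Gr}^+_{k+1}(\mathcal F)$. Both are zero loci in Grassmann bundles, of expected dimension $e=\dim S-k(k+1)$. Both lie over $\bigcup_{j\ge0}S_{k+j}$. Their fibers over $S_{k+j}$ have dimensions $kj$ and $(k+1)j$. So the preimages of $S_{k+j}$ have dimensions at most
$$e-j(j+k+1)\qquad\text{and}\qquad e-j(j+k),$$
respectively. Hence $Y^\pm$ are Cohen–Macaulay of pure dimension $e$.

Consider the maps
$$\mathcal A/\mathcal V\to\mathcal B\ \text{ on }Y^-,\qquad \mathcal U^\vee\to\mathcal A^\vee\ \text{ on }Y^+ .$$
The differences of ranks are $k+1$ and $k$. Over $S_{k+j}$ both maps have $j$-dimensional kernels. The above bounds say that both are nondegenerate.

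For each of these maps, the scheme of Lemma 2.4.1 is $W$. The tautological subbundles are $\mathcal U$ and $(\mathcal A/\mathcal V)^\vee$, respectively. This gives all the formulas for the pushforwards.

It also shows that $Y^-$, $W$ and $Y^+$ have isomorphic dense open subschemes. All three are Cohen–Macaulay, so they are integral if one of them is. ∎

*Proof of Lemma 2.4.3.* After adding a trivial summand to $\mathcal A$ and $\mathcal B$, we may assume $m\ge2$. By the previous proof, $Z=\operatorname{Gr}^-_1(\mathcal F)$ is the zero locus of a regular section of $\mathcal V^{-1}\otimes\mathcal B$ on the $\mathbb P^{m-1}$-bundle of lines in $\mathcal A$.

Push forward its Koszul complex, whose terms are $\Lambda^i\mathcal B^\vee\otimes\mathcal V^i$. The term $i=0$ gives $\mathcal O$. The only other contributions come from $i=m+1$ and $i=m$. They form the complex
$$\mathcal A\otimes\delta^{-1}\xrightarrow{\ \pm s\ }\mathcal B\otimes\delta^{-1}$$
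in degrees $-2,-1$. This is the Hilbert–Burch complex, and it gives the first triangle.

The relative canonical bundle of $t$ is
$$\mathcal V^m\otimes(\det\mathcal A)^{-1}\otimes\det(\mathcal V^{-1}\otimes\mathcal B)=\mathcal V^{-1}\otimes\delta,$$
and the relative dimension is $-2$. By Grothendieck duality, $(t_*\mathcal O)^\vee=t_*\mathcal V^{-1}\otimes\delta[-2]$. Dualizing the first triangle and tensoring with $\delta^{-1}$ gives the second. ∎

## References

[ATV] M. Artin, J. Tate, M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, The Grothendieck Festschrift I, Birkhäuser, 1990.

[BFR] P. Belmans, L. Fu, T. Raedschelders, *Hilbert squares: derived categories and deformations*, arXiv:1810.11873.

[BR] P. Belmans, T. Raedschelders, *Derived categories of noncommutative quadrics and Hilbert squares*, arXiv:1605.02795.

[EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).

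[ES] G. Ellingsrud, S. A. Strømme, *An intersection number for the punctual Hilbert scheme of a surface*, Trans. Amer. Math. Soc. 350 (1998).

[F] B. Fantechi, *Deformation of Hilbert schemes of points on a surface*, Compositio Math. 98 (1995).

[H] N. Hitchin, *Deformations of holomorphic Poisson manifolds*, Mosc. Math. J. 12 (2012).

[K] N. Koseki, *Categorical blow-up formula for Hilbert schemes of points*, preprint, 2021.

[Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).

[KMM] J. Kollár, Y. Miyaoka, S. Mori, *Rationally connected varieties*, J. Algebraic Geom. 1 (1992).

[KS] A. Krug, P. Sosna, *On the derived category of the Hilbert scheme of points on an Enriques surface*, Selecta Math. 21 (2015).

[L] C. Li, *Deformations of the Hilbert scheme of points on a del Pezzo surface*, Mosc. Math. J. 17 (2017).

[N] A. Neguţ, *Hecke correspondences for smooth moduli spaces of sheaves*, Publ. Math. IHÉS 135 (2022).

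[NS] T. A. Nevins, J. T. Stafford, *Sklyanin algebras and Hilbert schemes of points*, Adv. Math. 210 (2007).

[NY] H. Nakajima, K. Yoshioka, *Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula*, J. Algebraic Geom. 20 (2011).

[O] D. Orlov, *Geometric realizations of quiver algebras*, arXiv:1503.03174.

[R1] E. M. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.

[R2] E. M. Rains, *The (noncommutative) geometry of difference equations*, arXiv:2504.16187.

[V1] M. Van den Bergh, *Blowing up of non-commutative smooth surfaces*, Mem. Amer. Math. Soc. 154 (2001).

[V2] M. Van den Bergh, *Non-commutative $\mathbb P^1$-bundles over commutative schemes*, Trans. Amer. Math. Soc. 364 (2012).

[W] J. Weyman, *Cohomology of vector bundles and syzygies*, Cambridge University Press, 2003.
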